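\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}

\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bL}{\boldsymbol{L}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
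\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stress estimates for a strain-limiting viscoelastic body]{Sharp existence criteria and $L^p$ stress estimates\\ for a strain-limiting viscoelastic body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the system $\bu_{tt}=\dv\bbT+\ff$, $\beps(\bu_t+\alpha\bu)=(1+|\bbT|^a)^{-1/a}\bbT$, for all $\alpha,a>0$ and $d\ge2$. For square-integrable data, a weak solution exists if and only if $|\beps(\bu_t+\alpha\bu)|\le1$ at time zero. With periodic boundary conditions and suitably integrable data, the stress belongs to $L^p(Q)$ for every $p$ below an explicit number $p_d$ that does not depend on $a$; here $p_3\approx3.70$. Integrability beyond $L^1$ had been established for $d=3$ and $a<\frac27$. For $d\le8$ and $\ff\in L^2(Q)$ the optimal exponent is shown to be $2+\frac1d(2-a(d+1))_+$. For $d\ge3$ the $L^p$ theory fails when $p$ and $a$ are large. Global higher integrability is also proved, for all $a$ and $d$, for the homogeneous Dirichlet problem on Lipschitz domains.
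\end{abstract}

\maketitle

\section{Introduction}
Rajagopal's implicit constitutive theory \cite{Raj} allows a nonlinear relation between the stress and the linearised strain. In a strain-limiting material the strain stays bounded however large the stress becomes, which makes such models attractive near cracks and concentrated loads. The price is that the energy controls the stress only in $L^1$. In this paper we ask which data admit a solution, and how strongly the stress can concentrate.

\subsection{The constitutive relation and its potential}
Let $\bu$ be the displacement, $\beps(\bu)=\frac12(\nabla\bu+(\nabla\bu)^{\mathrm T})$ the linearised strain and $\bbT$ the Cauchy stress. A dot denotes the time derivative and $|\cdot|$ the Euclidean or Frobenius norm. We consider the law of Kelvin--Voigt type
\[
\beps(\bw)=F(\bbT):=\frac{\bbT}{(1+|\bbT|^a)^{1/a}},\qquad \bw:=\dot\bu+\alpha\bu,
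\]
with $\alpha,a>0$; see \cite{BPSS1} for its derivation. It is equivalent to
\[
\bbT=\lambda(|\beps(\bw)|)\,\beps(\bw),\qquad \lambda(s):=(1-s^a)^{-1/a}\quad(0\le s<1).
\]
We put $\lambda(s)=\infty$ for $s\ge1$ and define, for $p\ge2$,
\begin{equation}\label{Ip}
W_p(s):=\int_0^s\lambda(\sigma)^{p-1}\sigma\,\mathrm d\sigma,\qquad I_p(\bv):=\int_\Omega W_p(|\beps(\bv)|)\dx .
\end{equation}
Thus $W_2$ is the potential of the stress. Note that $W_p(1)<\infty$ exactly when $a>p-1$.

\subsection{The model problem and earlier work}
On $Q=(0,T)\times\Omega$, where $\Omega\subset\R^d$, the problem reads
\begin{equation}\label{P}
\ddot\bu=\dv\bbT+\ff,\qquad \beps(\dot\bu+\alpha\bu)=F(\bbT),\qquad \bu(0)=\bu_0,\quad\dot\bu(0)=\bv_0 .
\end{equation}
We write $\bw_0:=\bv_0+\alpha\bu_0$ throughout.

The steady problem was analysed in \cite{BMS,BBMS}. Bul\'{\i}\v{c}ek, Patel, \c{S}eng\"ul and S\"uli \cite[Theorem 4.1]{BPSS1} constructed a unique periodic weak solution of \eqref{P} with $\bbT\in L^1(Q)$. They assumed Sobolev regularity of the data and the \emph{safety strain condition} $\|\beps(\bw_0)\|_\infty<1$. For $d=3$ and $a<\frac27$ they also obtained $\bbT\in L^{1+\delta}(Q)$ with a small $\delta>0$. In \cite{BPSS2} they treated Dirichlet data, general radial laws and $\ff\in L^2(Q)$, again under a safety strain condition and with $\bbT\in L^1(Q)$. For the scalar parabolic analogue, Bul\'{\i}\v{c}ek, Hru\v{s}ka and M\'alek \cite{BHM} proved higher integrability of the flux when $a<\frac2{d+1}$.

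We remove both the safety strain condition and the smallness of $a$. The condition $\|\beps(\bw_0)\|_\infty\le1$ turns out to be necessary and sufficient for existence. The solution has $\ddot\bu\in L^2(Q)$, as is required in \cite{BPSS1}, precisely when $I_2(\bw_0)<\infty$ (Theorem \ref{thm:ex}). Our main result, Theorem \ref{thm:int}, gives $\bbT\in L^{r(p)}(Q)$ in the periodic setting for $1<p<p_d$, where
\begin{equation}\label{pd}
p_d:=1+\frac{2}{\sqrt{(d+1)(3d-2)/2}-d},\qquad
r(p):=p+\frac{\big(2\bar p-2-a(d+1)\big)_+}{d},
\end{equation}
and $\bar p:=\max\{p,2\}$. The force need only lie in $L^{\bar p}(Q)$. We have
\[
p_2=3+\sqrt6,\qquad p_3=\tfrac15(11+2\sqrt{14})\approx3.70,\qquad p_4=3,\qquad p_d>2\iff d\le8 .
\]
The exponent $r(2)$ cannot be improved for any $a$ (Theorem \ref{thm:opt}). It is natural to expect that $p_d$ can be replaced by $\infty$. This is false in every dimension $d\ge3$ (Theorem \ref{thm:fail}).

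The restriction on $a$ in \cite{BPSS1,BHM} comes from applying the Sobolev inequality to $|\bbT|^{(1-a)/2}$. We use instead an idea that De Pascale, Evans and Pratelli \cite{DEP} applied to scalar transport densities: a second-order estimate, weighted by a power of the flux, is combined with a weighted test by the bounded solution. For the symmetric gradient this produces an indefinite quadratic form, which is the origin of $p_d$. Pointwise inequalities of a similar kind were used for $p$-Laplace systems by Cianchi and Maz'ya \cite{CM}. For the symmetric gradient they were used by Behn, Cianchi, Diening and Peng and by Iandoli, Sciunzi, Spadaro and Vuono; see \cite{ISSV} and its references. The gain from $p$ to $r(p)$ rests on Serre's compensated integrability \cite{Serre1}.

Section \ref{sec:form} contains the definition of a solution and the tools. In Section \ref{sec:stat} we solve a steady problem by approximation and derive weighted estimates for it. Section \ref{sec:main} proves the positive results, Section \ref{sec:opt} gives the counterexamples, and Section \ref{sec:conc} records what remains open.

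\section{Formulation of the problem and auxiliary results}\label{sec:form}
Let $d\ge2$. We treat two settings together.
\begin{itemize}
\item[(P)] $\Omega=(0,1)^d$ and all functions are $1$-periodic. The spaces $H$ and $V$ consist of the vector fields of mean zero in $L^2$ and $W^{1,2}$, respectively, and $\eta\equiv1$.
\item[(D)] $\Omega$ is a bounded Lipschitz domain, $H=L^2(\Omega)^d$, $V=W^{1,2}_0(\Omega)^d$ and $\eta=\operatorname{dist}(\cdot,\partial\Omega)$.
\end{itemize}
In case (P) we identify $\Omega$ with the torus, so that local statements are global. Let
\[
V_\infty:=\{\bv\in V:\beps(\bv)\in L^\infty\},\qquad \cK:=\{\bv\in V:\|\beps(\bv)\|_\infty\le1\}.
\]
We extend $I_p$ by $\infty$ to $H\setminus V$ and write $I:=I_2$. By Fatou's lemma and Korn's inequality, $I_p$ is convex and lower semicontinuous on $H$. The closure of $\{I<\infty\}$ in $H$ is $\cK$.

\begin{definition}\label{def}
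Let $\bu_0,\bv_0\in H$ and $\ff\in L^2(0,T;H)$. A couple $(\bu,\bbT)$ is a \emph{weak solution} of \eqref{P} if
\begin{itemize}
\item $\bu\in C^1([0,T];H)$, $\bu(0)=\bu_0$, $\dot\bu(0)=\bv_0$, and $\ddot\bu\in L^2(\tau,T;H)$ for every $\tau>0$;
\item $\bbT\in L^1(Q)^{d\times d}$;
\item for a.e.\ $t$ we have $\bw(t)\in V$, $\beps(\bw(t))=F(\bbT(t))$ and
\[
\int_\Omega\ddot\bu\cdot\bv+\bbT:\beps(\bv)\dx=\int_\Omega\ff\cdot\bv\dx\qquad\text{for all }\bv\in V_\infty .
\]
\end{itemize}
\end{definition}

In case (P), Korn's inequality shows that the solutions of \cite[Definition 2.1]{BPSS1} are exactly the weak solutions with $\ddot\bu\in L^2(0,T;H)$.

\begin{lemma}\label{lem:test}
There is a constant $C=C(\Omega)$ such that $|\bv|\le C\eta$ for all $\bv\in\cK$. Moreover, let $\bbS\in L^1(\Omega)^{d\times d}$ be symmetric, and let its distributional divergence be a function with $\eta\dv\bbS\in L^1(\Omega)^d$. Then
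\[
\int_\Omega\bbS:\beps(\bv)\dx=-\int_\Omega\dv\bbS\cdot\bv\dx\qquad\text{for all }\bv\in V_\infty .
\]
\end{lemma}

\begin{proof}
In case (P), the bound follows from the inequalities of Korn and Morrey, and the identity follows by mollification.

In case (D), extend $\bv\in\cK$ by zero. It is continuous by the same inequalities. Integrating its mollifications along segments gives $|(\bv(x)-\bv(y))\cdot(x-y)|\le|x-y|^2$. For $x\in\Omega$, the complement of $\Omega$ contains a ball of radius $c\eta(x)$ within distance $C\eta(x)$ of $x$. For $y,y'$ in this ball we obtain $|\bv(x)\cdot(y-y')|\le C\eta(x)^2$, which proves the bound. Consequently, for $\bv\in V_\infty$, the compactly supported fields $\min\{1,(j\eta-1)_+\}\bv$ have symmetric gradients bounded uniformly in $j$. The identity holds for them by mollification, and for $\bv$ by dominated convergence.
\end{proof}

For $\bw\in W^{2,2}_{\rm loc}$ we use the notation
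\[
\bbE:=\beps(\bw),\qquad\bD:=\dv\bbE,\qquad\bL:=\Delta\bw=2\bD-\nabla\operatorname{tr}\bbE .
\]
If $\bbS\in W^{1,2}$ is symmetric, with compact support in case (D), integration by parts gives
\begin{equation}\label{boch}
\int_\Omega\nabla\bbS\cdot\nabla\bbE\dx=\int_\Omega\dv\bbS\cdot\bL\dx .
\end{equation}

\begin{lemma}\label{lem:alg}
Pointwise, $\bD\cdot\bL\ge-|\nabla\bbE|^2/(p_d-1)$. If $2<p<p_d$, there are $M,c>0$, depending only on $p$ and $d$, such that for $\beta\in\{0,p-2\}$ and all $\bze\in\R^d$,
\begin{equation}\label{form}
|\nabla\bbE|^2+(1+\beta)\bD\cdot\bL-(2+\beta)\bze\cdot\bL+M\big((1+\beta)|\bze|^2-\beta\bD\cdot\bze\big)\ge c\big(|\nabla\bbE|^2+|\bze|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa:=\sqrt{2(3d-2)/(d+1)}$. For fixed $i$,
\[
(\bL-\kappa\bD)_i=(1-\kappa)\partial_iE_{ii}+(2-\kappa)\sum_{j\ne i}\partial_jE_{ij}-\sum_{j\ne i}\partial_iE_{jj}.
\]
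By the Cauchy--Schwarz inequality, the square of this is at most
\[
\Big((1-\kappa)^2+\tfrac{d-1}2(2-\kappa)^2+d-1\Big)\Big((\partial_iE_{ii})^2+2\sum_{j\ne i}(\partial_jE_{ij})^2+\sum_{j\ne i}(\partial_iE_{jj})^2\Big).
\]
The first factor equals $(d+1)\kappa^2-2d\kappa=4\kappa/(p_d-1)$. The sum over $i$ of the second factor is at most $|\nabla\bbE|^2$. Hence
\begin{equation}\label{LD}
|\bL-\kappa\bD|^2\le\frac{4\kappa}{p_d-1}|\nabla\bbE|^2 .
\end{equation}
The first claim follows, since $4\kappa\,\bD\cdot\bL=|\bL+\kappa\bD|^2-|\bL-\kappa\bD|^2$.

Now take $M:=\kappa p/(p-2)$ and call the left-hand side of \eqref{form} $q_\beta$. Then
\begin{align*}
\min_{\bze}q_{p-2}&=|\nabla\bbE|^2+(p-1)\bD\cdot\bL-\frac{p(p-2)}{4\kappa(p-1)}|\bL+\kappa\bD|^2\\
&=|\nabla\bbE|^2-\frac{p-1}{4\kappa}|\bL-\kappa\bD|^2+\frac{|\bL+\kappa\bD|^2}{4\kappa(p-1)}\ \ge\ \frac{p_d-p}{p_d-1}|\nabla\bbE|^2
\end{align*}
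by \eqref{LD}. The difference $q_{p-2}-q_0=(p-2)(\bD-\bze)\cdot(\bL-M\bze)$ vanishes at the minimiser $\bze=\bL/M$ of $q_0$, so $\min_{\bze}q_0$ obeys the same bound. Both forms are at least $M|\bze|^2$ when $\nabla\bbE=0$. They are therefore positive definite in $(\nabla\bbE,\bze)$.
\end{proof}

We quote two further results. The first is from \cite[Th\'eor\`emes 3.4 and 3.6, Lemmes 3.1 and 3.3]{Brezis}.

\begin{lemma}\label{lem:brezis}
Let $J:H\to[0,\infty]$ be proper, convex and lower semicontinuous.
\begin{itemize}
\item[(a)] Let $\bg\in L^2(0,T;H)$ and let $\bw_0$ lie in the closure of $\{J<\infty\}$. There is a unique $\bw\in C([0,T];H)$, with $\dot\bw\in L^2(\tau,T;H)$ for all $\tau>0$, such that $\bw(0)=\bw_0$ and $\bg-\dot\bw\in\partial J(\bw)$ a.e. If $J(\bw_0)<\infty$, then $\dot\bw\in L^2(0,T;H)$. Two solutions with the same initial value satisfy $\|\bw_1(t)-\bw_2(t)\|_2\le\int_0^t\|\bg_1-\bg_2\|_2\,\mathrm ds$.
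\item[(b)] If $\bw\in W^{1,2}(0,T;H)$, $\bh\in L^2(0,T;H)$ and $\bh\in\partial J(\bw)$ a.e., then $J(\bw)$ is absolutely continuous on $[0,T]$, with derivative $\int_\Omega\bh\cdot\dot\bw\dx$.
\end{itemize}
\end{lemma}

The second is Serre's inequality on $\R^d$ (see \cite{Serre1} and \cite[Theorems 1.1 and 2.1]{Serre2}), applied after multiplication by a fixed cut-off function.

\begin{lemma}\label{lem:serre}
If $\bbA\in W^{1,1}$ is periodic, symmetric and positive semidefinite, then
\[
\Big(\int_\Omega(\det\bbA)^{\frac1{d-1}}\dx\Big)^{\frac{d-1}d}\le C(d)\int_\Omega|\bbA|+|\dv\bbA|\dx .
\]
\end{lemma}

\section{Approximation of the steady problem and weighted estimates}\label{sec:stat}
We first identify the subdifferential of $I$. The truncation argument is a variant of the one in \cite{BBMS,BPSS1}. We write $\lambda$ for the function $\lambda(|\bbE|)$ on $\Omega$. For $k>1$ let $G_k(\bbE):=\min\{\lambda(|\bbE|),k\}\bbE$. This map is Lipschitz and strongly monotone.

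\begin{theorem}\label{thm:stat}
For $\bw,\bz\in H$ the following are equivalent:
\begin{itemize}
\item[(a)] $-\bz\in\partial I(\bw)$;
\item[(b)] $\bw\in\cK$, $\lambda\in L^1(\Omega)$, and $\bbT:=\lambda\bbE$ satisfies $\dv\bbT=\bz$ in distributions.
\end{itemize}
If they hold, then $\bw\in W^{2,2}_{\rm loc}$, $\eta^2\lambda|\nabla\bbE|^2\in L^1(\Omega)$, and for all $k>1$,
\begin{equation}\label{ren}
\dv G_k(\bbE)=\bz\,\mathbf 1_{\{\lambda<k\}}+k\bD\,\mathbf 1_{\{\lambda\ge k\}} .
\end{equation}
\end{theorem}

\begin{proof}
Assume (b). Then $I(\bw)\le\int_\Omega\lambda\dx<\infty$. For $\bv\in\cK$, convexity and Lemma \ref{lem:test} give
\[
I(\bv)-I(\bw)\ge\int_\Omega\bbT:\beps(\bv-\bw)\dx=-\int_\Omega\bz\cdot(\bv-\bw)\dx ,
\]
which is (a).

Assume (a) and put $\bh:=\bw-\bz$. By the Browder--Minty theorem there is $\bw^n\in V$ with
\[
\dv G_n(\bbE^n)=\bz^n:=\bw^n-\bh,\qquad\bbE^n:=\beps(\bw^n).
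\]
Let $\lambda^n:=\min\{\lambda(|\bbE^n|),n\}$. Testing with $\bw^n$ bounds $\|\bw^n\|_2$ and $\int_\Omega\lambda^n|\bbE^n|^2\dx$, and hence $\int_\Omega\lambda^n\dx$, uniformly in $n$. Difference quotients show that $\bw^n\in W^{2,2}_{\rm loc}$.

We use \eqref{boch} with $\bbS=\eta^2G_n(\bbE^n)$. In case (D), here and below, one first replaces $\eta$ by $(\eta-\epsilon)_+$ and lets $\epsilon\to0$ afterwards. Since $\nabla G_n(\bbE^n)\cdot\nabla\bbE^n\ge\lambda^n|\nabla\bbE^n|^2$ and $\lambda^n\ge1$, Young's inequality yields
\[
\int_\Omega\eta^2\lambda^n|\nabla\bbE^n|^2\dx\le C\int_\Omega|\bz^n|^2+\lambda^n|\bbE^n|^2\dx\le C .
\]
Along a subsequence, $\bw^n\rightharpoonup\tilde\bw$ in $V$ and in $W^{2,2}_{\rm loc}$, and $\bbE^n\to\tilde\bbE:=\beps(\tilde\bw)$ a.e. Thus $\lambda^n\to\tilde\lambda:=\lambda(|\tilde\bbE|)$ a.e., with values in $[1,\infty]$. By lower semicontinuity, $\tilde\lambda$ and $\eta^2\tilde\lambda|\nabla\tilde\bbE|^2$ are integrable. In particular $|\tilde\bbE|<1$ a.e.

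For $n>k$ we have $(k-\lambda^n)_+(\dv G_k(\bbE^n)-\bz^n)=0$. The first factor is bounded and converges a.e., while the second converges weakly in $L^2_{\rm loc}$. Hence $\dv G_k(\tilde\bbE)=\tilde\bz:=\tilde\bw-\bh$ on $\{\tilde\lambda<k\}$. On the complement, $G_k(\tilde\bbE)=k\tilde\bbE$. So \eqref{ren} holds for $(\tilde\bw,\tilde\bz)$.

Since $\eta\tilde\lambda|\nabla\tilde\bbE|\in L^1(\Omega)$, we may let $k\to\infty$ in \eqref{ren} and obtain (b) for this pair. By the first part, $\bh-\tilde\bw\in\partial I(\tilde\bw)$. As $\bh-\bw\in\partial I(\bw)$, monotonicity forces $\tilde\bw=\bw$.
\end{proof}

For the rest of this section let $-\bz\in\partial I(\bw)$. Put $\lambda_0:=\lambda(\frac12)$ and, for $k>\lambda_0$,
\[
\Lambda_k:=\min\{\max\{\lambda,\lambda_0\},k\}.
\]
This is a Lipschitz function of $|\bbE|$. On $\{\lambda>\lambda_0\}$ let $\nabla\lambda:=\lambda'(|\bbE|)\nabla|\bbE|$, where $\lambda'(s)=s^{a-1}\lambda(s)^{1+a}$. Define
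\[
\bze:=\frac{\bz}{\lambda},\qquad\Gamma:=\lambda^{-1-\frac a2}|\nabla\lambda|\,\mathbf 1_{\{\lambda>\lambda_0\}},\qquad\cG:=\big(1+|\nabla\bbE|^2+|\bze|^2+\Gamma^2\big)^{\frac12}.
\]
By \eqref{ren} and the product rule,
\begin{equation}\label{key}
\bbE\nabla\lambda=\lambda(\bze-\bD)\qquad\text{a.e.\ on }\{\lambda>\lambda_0\}.
\end{equation}
This identity lets us differentiate weights without losing a factor that depends on $a$.

\begin{lemma}\label{lem:weight}
Let $\vartheta:[1,\infty)\to[1,\infty)$ be continuous, piecewise $C^1$, nondecreasing, and constant on $[1,\lambda_0]$ and near infinity. Write $\vartheta=\vartheta(\lambda)$ and $\beta:=\lambda\vartheta'(\lambda)/\vartheta(\lambda)$, with $\beta=0$ at the corners of $\vartheta$. Then, with $C=C(\Omega)$,
\begin{gather}
\dv(\vartheta\bbT)=\vartheta\lambda\big((1+\beta)\bze-\beta\bD\big),\label{w1}\\
\int_\Omega\eta^2\vartheta\lambda\Big(|\nabla\bbE|^2+\beta\bD\cdot\bL-(1+\beta)\bze\cdot\bL+\tfrac14\Gamma^2\Big)\dx\le C\int_\Omega\vartheta\lambda\,\eta|\nabla\eta||\nabla\bbE|\dx,\label{w2}\\
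\int_\Omega\vartheta\lambda\dx\le\vartheta(\lambda_0)\lambda_0|\Omega|+C\int_\Omega\eta\,\vartheta\lambda\big((1+\beta)|\bze|+\beta|\nabla\bbE|\big)\dx .\label{w3}
\end{gather}
\end{lemma}

\begin{proof}
Let $j$ be so large that $\vartheta$ is constant on $[j,\infty)$, and put $\bbS_j:=\vartheta G_j(\bbE)\in W^{1,2}_{\rm loc}$. By \eqref{ren} and \eqref{key}, $\dv\bbS_j$ equals the right-hand side of \eqref{w1} on $\{\lambda<j\}$, and equals $\vartheta j\bD$ elsewhere. Letting $j\to\infty$ gives \eqref{w1}.

On $\{\lambda<j\}$ we have
\[
\nabla\bbS_j\cdot\nabla\bbE=\vartheta\lambda|\nabla\bbE|^2+\vartheta(1+\beta)\lambda'(|\bbE|)|\bbE|\,\big|\nabla|\bbE|\big|^2\ge\vartheta\lambda\big(|\nabla\bbE|^2+\tfrac14\Gamma^2\big),
\]
because $|\bbE|^{2-a}\ge\frac14$ where $\lambda>\lambda_0$. Insert $\bbS=\eta^2\bbS_j$ in \eqref{boch}. The terms containing $\nabla\eta$ are bounded by the right-hand side of \eqref{w2}. The other integrals over $\{\lambda\ge j\}$ are bounded by a fixed multiple of $\int_{\{\lambda\ge j\}}\eta^2\lambda|\nabla\bbE|^2\dx$, which tends to zero. This proves \eqref{w2}, and shows that the term with $\Gamma$ is finite.

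Finally, Lemma \ref{lem:test} gives $\int_\Omega\vartheta\lambda|\bbE|^2\dx=-\int_\Omega\dv(\vartheta\bbT)\cdot\bw\dx$ and $|\bw|\le C\eta$. Since $|\bbE|>\frac12$ on $\{\lambda>\lambda_0\}$, we obtain \eqref{w3}.
\end{proof}

\begin{lemma}\label{lem:small}
In case (P), if $1<p\le2$ and $p<p_d$, then
\begin{equation}\label{small}
\int_\Omega\lambda^p\cG^2\dx\le C(a,d,p)\big(1+\|\bz\|_2^2\big).
\end{equation}
In case (D), there is $\delta=\delta(\Omega)>0$ such that $\int_\Omega\lambda^{1+\delta}\dx\le C(a,\Omega)(1+\|\bz\|_2^2)$.
\end{lemma}

\begin{proof}
For $p$ as in the first statement take $\vartheta=\Lambda_k^{p-1}$. Then $0\le\beta\le p-1$ and $\vartheta\le\lambda_0\lambda$. The quantities
\[
X:=\int_\Omega\vartheta\lambda\dx,\qquad Y:=\int_\Omega\eta^2\vartheta\lambda(|\nabla\bbE|^2+\Gamma^2)\dx,\qquad Z:=\int_\Omega\vartheta\lambda|\bze|^2\dx\le\lambda_0\|\bz\|_2^2
\]
are finite. By \eqref{w2}, the first part of Lemma \ref{lem:alg}, and \eqref{w3},
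\[
Y\le C_1\big(Z+\|\nabla\eta\|_\infty^2X\big),\qquad X\le2\lambda_0^2|\Omega|+C_2\big(Z+(p-1)^2Y\big).
\]
The constants $C_1$ and $C_2$ depend only on $\Omega$ and on a lower bound for $p_d-p$. In case (P) we have $\nabla\eta=0$. In case (D) we choose $p=1+\delta$ with $C_1C_2\delta^2\le\frac12$. In both cases $X+Y+Z\le C(1+\|\bz\|_2^2)$, and we let $k\to\infty$.
\end{proof}

\section{Existence and integrability for the strain-limiting problem}\label{sec:main}

\begin{theorem}\label{thm:ex}
Consider (P) or (D), with $\alpha,a>0$, $\bu_0,\bv_0\in H$ and $\ff\in L^2(0,T;H)$. Problem \eqref{P} has a weak solution if and only if $\bw_0\in\cK$. The solution is unique. It satisfies $\ddot\bu\in L^2(0,T;H)$ if and only if $I(\bw_0)<\infty$, which is automatic when $a>1$.
\end{theorem}

\begin{proof}
Given $\bw\in C([0,T];H)$, define
\begin{equation}\label{ug}
\bu(t):=\mathrm e^{-\alpha t}\bu_0+\int_0^t\mathrm e^{-\alpha(t-s)}\bw(s)\,\mathrm ds,\qquad\bg[\bw]:=\ff+\alpha\dot\bu=\ff+\alpha\bw-\alpha^2\bu .
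\end{equation}
The momentum equation becomes $\dot\bw=\dv\bbT+\bg[\bw]$. By Theorem \ref{thm:stat}, every weak solution satisfies
\begin{equation}\label{flow}
\bg[\bw]-\dot\bw\in\partial I(\bw)\quad\text{for a.e.\ }t,\qquad\bw(0)=\bw_0 .
\end{equation}
As $\cK$ is closed in $H$, the condition $\bw_0\in\cK$ is necessary.

Let $\bw_0\in\cK$. We have $\|\bg[\bw_1](t)-\bg[\bw_2](t)\|_2\le2\alpha\sup_{s\le t}\|\bw_1(s)-\bw_2(s)\|_2$. The map sending $\bw$ to the solution from Lemma \ref{lem:brezis}(a) with right-hand side $\bg[\bw]$ is therefore a contraction for the norm $\sup_t\mathrm e^{-4\alpha t}\|\bw(t)\|_2$. So \eqref{flow} has exactly one solution. It determines $\bu$ and $\bbT=\lambda\bbE$.

By Theorem \ref{thm:stat} and Lemma \ref{lem:test}, the equations of Definition \ref{def} hold. Testing with $\bw$ gives
\[
\int_\tau^T\!\!\int_\Omega\bbT:\bbE\dx\dt\le\tfrac12\|\bw(\tau)\|_2^2+\int_Q|\bg[\bw]||\bw|\dx\dt .
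\]
Since $|\bbT|\le\lambda_0+2\,\bbT:\bbE$, letting $\tau\to0$ shows that $\bbT\in L^1(Q)^{d\times d}$.

If $I(\bw_0)<\infty$, then $\ddot\bu=\dot\bw-\alpha\dot\bu\in L^2(0,T;H)$ by Lemma \ref{lem:brezis}(a). Conversely, if $\ddot\bu\in L^2(0,T;H)$, then Lemma \ref{lem:brezis}(b) applies to \eqref{flow}, so $I(\bw(t))$ is finite on all of $[0,T]$.
\end{proof}

We come to the main result. Recall $p_d$, $\bar p$ and $r(p)\ge p$ from \eqref{pd}.

\begin{theorem}\label{thm:int}
Let $\alpha,a>0$, let $\bw_0\in\cK$, and let $(\bu,\bbT)$ be the solution from Theorem \ref{thm:ex}.
\begin{itemize}
\item[(i)] In case (P), let $1<p<p_d$ and assume that
\[
\ff\in L^{\bar p}(Q)^d,\qquad\bu_0\in L^{\bar p}(\Omega)^d,\qquad I_{\bar p}(\bw_0)<\infty .
\]
Then $\bbT\in L^{r(p)}(Q)^{d\times d}$ and $(1+|\bbT|)^p|\nabla\beps(\bw)|^2\in L^1(Q)$.
\item[(ii)] In case (D), if $I(\bw_0)<\infty$, then $\bbT\in L^{1+\delta}(Q)^{d\times d}$, where $\delta>0$ depends only on $\Omega$.
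\end{itemize}
\end{theorem}

The hypothesis $I_{\bar p}(\bw_0)<\infty$ follows from the safety strain condition. When $a>\bar p-1$ it holds for every $\bw_0\in\cK$.

\begin{proof}
Write $\bg=\bg[\bw]$ and $\bz=\dv\bbT=\dot\bw-\bg$. Since $I\le I_{\bar p}$, Theorem \ref{thm:ex} gives $\bz\in L^2(0,T;H)$. The results of Section \ref{sec:stat} apply for a.e.\ $t$, and (ii) follows from Lemma \ref{lem:small}.

For (i) we first prove that
\begin{equation}\label{main}
\sup_{t\in[0,T]}I_{\bar p}(\bw(t))+\int_Q\lambda^p\cG^2\dx\dt<\infty .
\end{equation}
If $p\le2$, this follows from \eqref{small} and Lemma \ref{lem:brezis}(b).

Let $2<p<p_d$, so that \eqref{small} holds with exponent $2$. By \eqref{ug} and Lemma \ref{lem:test}, we have $|\bg|\le|\ff|+C(1+|\bu_0|)\in L^p(Q)$. Put
\[
\theta:=\Lambda_k^{p-2},\qquad\beta:=(p-2)\mathbf 1_{\{\lambda_0<\lambda<k\}} .
\]
The constants $c$ and $C$ below do not depend on $k$.

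Apply \eqref{w2} and \eqref{w3} with $\vartheta=\theta\Lambda_j$ and let $j\to\infty$. This is permitted because $\theta$ is bounded and $\lambda^2\cG^2\in L^1(\Omega)$. Estimating all integrals over $\{\lambda\le\lambda_0\}$ by \eqref{small}, and using Young's inequality in \eqref{w3}, we obtain
\begin{gather}
\int_\Omega\theta\lambda^2\Big(|\nabla\bbE|^2+(1+\beta)\bD\cdot\bL-(2+\beta)\bze\cdot\bL+\tfrac14\Gamma^2\Big)\dx\le C(1+\|\bz\|_2^2),\label{s1}\\
\int_\Omega\theta\lambda^2\dx\le C+C\int_\Omega\theta\lambda^2\big(|\bze|^2+|\nabla\bbE|^2\big)\dx .\label{s2}
\end{gather}

The terms containing $\bze$ are controlled by a weighted energy identity. Regard $\theta$ as a function of $\lambda$, and define $J_k$ as in \eqref{Ip} with $\theta\lambda$ in place of $\lambda^{p-1}$. This functional is convex and lower semicontinuous, and
\[
J_k\le\lambda_0^{p-2}I_p,\qquad\lim_{k\to\infty}J_k\ge I_p .
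\]
By \eqref{w1} and \eqref{small}, $\dv(\theta\bbT)\in L^2(0,T;H)$. As in the first step of the proof of Theorem \ref{thm:stat}, $-\dv(\theta\bbT)\in\partial J_k(\bw)$. Since $\dot\bw=\lambda\bze+\bg$, Lemma \ref{lem:brezis}(b) yields
\begin{equation}\label{s3}
\frac{\mathrm d}{\mathrm dt}J_k(\bw)+\int_\Omega\theta\lambda^2\big((1+\beta)|\bze|^2-\beta\bD\cdot\bze\big)\dx=-\int_\Omega\theta\lambda\big((1+\beta)\bze-\beta\bD\big)\cdot\bg\dx .
\end{equation}

Add $M$ times \eqref{s3} to \eqref{s1}. The resulting quadratic form is the one in \eqref{form}. Together with \eqref{s2} and Young's inequality, this gives
\[
M\frac{\mathrm d}{\mathrm dt}J_k(\bw)+c\int_\Omega\theta\lambda^2\cG^2\dx\le C(1+\|\bz\|_2^2)+C\int_\Omega\theta|\bg|^2\dx .
\]
For every $\epsilon>0$ we have $\theta|\bg|^2\le\epsilon\Lambda_k^p+C_\epsilon|\bg|^p$, and $\Lambda_k^p\le\lambda_0^2\theta\lambda^2$. We absorb the term with $\epsilon$, integrate in time and let $k\to\infty$. This proves \eqref{main}.

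Since $|\bbT|\le\lambda$, the proof is complete if $r(p)=p$. Otherwise let $q:=\bar p-1-a$, so that
\[
r:=r(p)=p+\frac{2q-a(d-1)}d>p\qquad\text{and}\qquad q>0 .
\]
The derivatives of $W_{\bar p}(s)$ and $\lambda(s)^q$ are comparable on $[\frac12,1)$. Hence \eqref{main} gives $\sup_t\int_\Omega\lambda^q\dx<\infty$.

Write $\Lambda=\Lambda_k$, $b:=\frac12(r+p)$, and consider
\[
\bbA:=\Lambda^b\big(\bbE^2+\Lambda^{-\frac a2}\mathbb I\big).
\]
Where $\lambda>\lambda_0$, the matrix $\bbE^2$ has an eigenvalue at least $1/(4d)$. Elsewhere $\Lambda=\lambda_0$. Therefore
\[
(\det\bbA)^{\frac1{d-1}}\ge c\Lambda^m,\qquad m:=\frac{bd}{d-1}-\frac a2 .
\]
By \eqref{key} and the definition of $\Gamma$, we have $|\bbA|+|\dv\bbA|\le C\Lambda^b\cG$. Note that $r=\frac{d-1}dm+\frac qd$. H\"older's inequality and Lemma \ref{lem:serre} now give, for a.e.\ $t$,
\begin{align*}
\int_\Omega\Lambda^r\dx&\le\Big(\int_\Omega\Lambda^m\dx\Big)^{\frac{d-1}d}\Big(\int_\Omega\Lambda^q\dx\Big)^{\frac1d}\\
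&\le C\int_\Omega\Lambda^b\cG\dx\le C\Big(\int_\Omega\Lambda^r\dx\Big)^{\frac12}\Big(\int_\Omega\lambda^p\cG^2\dx\Big)^{\frac12}.
\end{align*}
Thus $\int_\Omega\Lambda_k^r\dx\le C\int_\Omega\lambda^p\cG^2\dx$. We integrate in time and let $k\to\infty$.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 4.1]{BPSS1}, the safety strain condition holds, $\ff\in W^{1,2}(Q)^d$ and $\bu_0\in W^{1,2}(\Omega)^d$. By the Sobolev embedding, $\ff$ and $\bu_0$ are integrable to the power $\frac{2(d+1)}{d-1}$, which exceeds $p_d$. The stress constructed there therefore lies in $L^p(Q)^{d\times d}$ for every $p<p_d$, every $a>0$ and every $d\ge2$.\quad$\diamond$
\end{remark}

\section{Optimality of the integrability exponents}\label{sec:opt}
In this section we work in case (P), with periodic cell $(-\frac12,\frac12)^d$. Put $N_a:=1+\frac{a(d+1)}2$, so that $r(p)=p+\frac2d(p-N_a)_+$ for $p\ge2$.

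\begin{theorem}\label{thm:opt}
Let $d\ge2$ and $\alpha,a>0$. Suppose that $p=2$ or $2<p<N_a$. For every $q>r(p)$ there are smooth initial data satisfying the safety strain condition, and a force $\ff\in L^p(Q)^d$, for which $\bbT\notin L^q(Q)^{d\times d}$.
\end{theorem}

\begin{proof}
Choose $\sigma>0$, $\gamma\in[0,\frac a2]$ and $\nu\in[0,1+a]$ such that
\begin{equation}\label{N}
p(1+\sigma)<N:=(d+2)\sigma+(d-1)\gamma+\nu\le q .
\end{equation}
If $p<N_a$, take $(d-1)\gamma+\nu$ slightly larger than $p$ and $\sigma$ small. If $p=2\ge N_a$, take $\gamma$ and $\nu$ maximal and $\sigma$ slightly larger than $(2-N_a)/d$.

Write $x=(x_1,x')$ and define $\varrho(t,x)>0$ by
\[
(t-\tfrac T2)^2\varrho^{-2(2\sigma+\nu)}+x_1^2\varrho^{-2\sigma}+|x'|^2\varrho^{-2(\sigma+\gamma)}=1 .
\]
This function is smooth away from $P_*:=(\frac T2,0)$ and even in $x_1$. It satisfies $x_1\partial_1\varrho\ge0$ and $|\{\varrho<s\}|=cs^N$. With respect to the associated dilations, $\partial_t$, $\partial_1$ and $\nabla'$ lower the degree of a homogeneous function by $2\sigma+\nu$, $\sigma$ and $\sigma+\gamma$, respectively.

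Let $R$ be a smooth nondecreasing function of $\varrho>0$ that equals $\varrho^a$ near $P_*$ and is constant outside a small neighbourhood of $P_*$. Let $b(x_1)$ be smooth, odd and periodic, with $-\frac12\le b'\le1$ and with $b'=1$ exactly on $[-\frac18,\frac18]$. For small $\epsilon>0$ put
\[
\psi:=bR,\qquad\bw:=(b-\epsilon\psi,0,\dots,0).
\]
Then $\bw$ has mean zero, and
\[
h:=1-|\beps(\bw)|^2=1-(b'-\epsilon\partial_1\psi)^2-\tfrac12\epsilon^2|\nabla'\psi|^2 .
\]
Where $b'=1$ we have $\partial_1\psi\ge R$. Near $P_*$ we have $\psi=x_1\varrho^a$, so that
\[
\varrho^a\le\partial_1\psi\le C\varrho^a,\qquad|\nabla'\psi|\le C\varrho^{a-\gamma}\le C\varrho^{a/2}.
\]
Hence, for small $\epsilon$, the function $h$ is comparable to $\varrho^a$ near $P_*$ and, by compactness, positive elsewhere.

It follows that $\lambda$ is comparable to $\varrho^{-1}$ near $P_*$, with $|\partial_1\lambda|\le C\varrho^{-1-\sigma}$ and $|\nabla'\lambda|\le C\varrho^{-1-\sigma-\gamma}$. There, the divergence of $\bbT:=\lambda\beps(\bw)$ is a combination of
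\[
\partial_1\big(\lambda(1-\epsilon\partial_1\psi)\big),\qquad\nabla'\cdot(\lambda\nabla'\psi),\qquad\partial_1(\lambda\nabla'\psi).
\]
Each of these is $O(\varrho^{-1-\sigma})$, because $2\gamma\le a$. Also $|\dot\bw|\le C\varrho^{a-\sigma-\nu}\le C\varrho^{-1-\sigma}$. Away from $P_*$, both $\bw$ and $\bbT$ are $C^1$.

Define $\bu$ by \eqref{ug} with $\bu_0=0$, and let $\bv_0:=\bw(0)$ and $\ff:=\ddot\bu-\dv\bbT$. By \eqref{N}, $\ff\in L^p(Q)^d$, whereas $\bbT\notin L^N(Q)^{d\times d}$.
\end{proof}

We next show that some upper bound on $p$ is needed in Theorem \ref{thm:int}(i). The construction uses a conical field whose strain lies exactly on the limiting sphere.

\begin{lemma}\label{lem:cone}
Let $d=3$. There exist $s\in(0,1)$, $\bw_0\in\cK$, and a function $m\ge0$ of class $C^2$ on $\Omega\setminus\{0\}$, supported in a small ball $B$ about $0$, with the following properties. The strain $\bbE_0:=\beps(\bw_0)$ is $C^2$ and homogeneous of degree zero in $B\setminus\{0\}$, and there
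\[
|\bbE_0|=1,\qquad\bbE_0:\nabla\dv(m\bbE_0)\ge0,\qquad|\nabla^jm|\le C|x|^{s-1-j}\quad(j=0,1,2).
\]
The middle inequality is strict near $0$.
\end{lemma}

\begin{proof}
Let $\bbB:=6^{-1/2}\operatorname{diag}(1,1,2)$, $y:=\bbB^{-1}x$, $\varrho:=|y|$ and $U:=1/\varrho$. Then
\[
\bbB:\nabla_x\bv=\dv_y\bv,\qquad\dv_x(m\bbB)=\nabla_ym .
\]
In this proof $\partial_i$ means $\partial/\partial y_i$, and $\Delta_S$ is the Laplacian of the sphere $\{\varrho=1\}$. Let $X^k_j$ be the space of functions on $\R^3\setminus\{0\}$ that are homogeneous of degree $j$ and of class $C^{k,1/2}$ on this sphere.

\emph{A family of cones.} The map $\bv\mapsto|\beps(\bv)|^2$ is smooth from $(X^4_1)^3$ to $X^3_0$. Its derivative at $\bbB x$ is $2\dv_y$. This operator has a bounded right inverse. Indeed, given $g\in X^3_0$, let $g_2$ be its component in the spherical harmonics of degree two, and solve $(\Delta_S+6)h=g-g_2$ in $X^5_0$. Then $\dv_y\big(\nabla_y(\varrho^2h)+\frac13g_2y\big)=g$.

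Put $\psi:=\varrho^7\partial_1\partial_3^3U$, which is homogeneous of degree two, and $\bv:=(-\partial_3\psi,0,\partial_1\psi)$. Then $\dv_y\bv=0$. The implicit function theorem gives a smooth curve
\[
\bv_\tau=\bbB x+\tau\bv+O(\tau^2)\quad\text{in }(X^4_1)^3,\qquad\bbS_\tau:=\beps(\bv_\tau),\qquad|\bbS_\tau|\equiv1 .
\]
Define $\cH_\tau m:=\bbS_\tau:\nabla_x\dv_x(m\bbS_\tau)$. Then $\cH_\tau=\Delta_y+\tau\cH'+O(\tau^2)$, where
\[
\cH'm=\beps(\bv):\nabla_x\nabla_ym+\dv_y\dv_x\big(m\,\beps(\bv)\big).
\]

\emph{The first-order term.} Let $\langle\cdot\rangle$ denote the mean over $\{\varrho=1\}$. If $h$ is homogeneous of degree $-2$, then $\langle\partial_ih\rangle=0$, by the divergence theorem on an annulus. We may thus integrate by parts inside $\langle\cdot\rangle$. Using $\dv_y\bv=0$, we find
\[
c_0:=\langle\cH'U\rangle=-\tfrac12\big\langle(\Delta_x\bv+\nabla_x\dv_x\bv)\cdot\nabla_yU\big\rangle=\tfrac12\big\langle\dv_x\bv\;\dv_x\nabla_yU\big\rangle .
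\]
For any field $\bphi$ we have $\dv_x\bphi=\sqrt6\,(\dv_y\bphi-\frac12\partial_3\varphi_3)$. Since $\Delta_yU=0$,
\[
c_0=\tfrac34\langle\partial_1\partial_3\psi\;\partial_3^2U\rangle=\tfrac34\big\langle(\partial_1\partial_3^3U)^2\big\rangle>0 .
\]

\emph{The function $m$.} Let $l$ be homogeneous of degree zero with $\Delta_Sl=c_0-\varrho^3\cH'U$. This equation is solvable because its right-hand side has mean zero. Since $\Delta_y(lU)=\varrho^{-3}\Delta_Sl$, we obtain $\varrho^3\cH_\tau((1+\tau l)U)=c_0\tau+O(\tau^2)$.

For $m=(1+\tau l)U\chi(\varrho)$ and $\cD:=\varrho\,\mathrm d/\mathrm d\varrho$, it follows that
\[
\varrho^3\cH_\tau m=(1+O(\tau))\cD^2\chi-(1+O(\tau))\cD\chi+(c_0\tau+O(\tau^2))\chi .
\]
The coefficients are homogeneous of degree zero and do not depend on $\chi$. Take $\tau>0$ small, $s:=c_0\tau/2$, and
\[
\chi:=\varrho^s\big(1-\sqrt{\varrho/\varrho_0}\big)_+^3,
\]
with $\varrho_0>0$ to be fixed below. For $\varrho<\varrho_0$ let $Y:=\sqrt\varrho/(\sqrt{\varrho_0}-\sqrt\varrho)$. If $s\le\frac1{12}$, then
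\[
\frac{\cD\chi}\chi=s-\tfrac32Y,\qquad\frac{\cD^2\chi}\chi=s^2+\tfrac32Y^2-\big(3s+\tfrac34\big)Y\ge-Y .
\]
Hence $\varrho^3\cH_\tau m\ge\big((\frac12-O(\tau))Y+s-O(\tau^2)\big)\chi>0$ for $0<\varrho<\varrho_0$, once $\tau$ is small. We fix such a $\tau$.

\emph{Periodic extension.} Let $\xi$ be a continuous radial function that equals $1$ near $0$, decreases to $0$ linearly in $\log|x|$ with slope $-\mu$, and vanishes for $|x|\ge\frac14$. For small $\tau$ we have $\bbS_\tau\bv_\tau\cdot x\ge c|x|^2$. In the transition region, therefore,
\[
|\beps(\xi\bv_\tau)|^2\le\xi^2-2c\mu\xi+C\mu^2 .
\]
For small $\mu$ the right-hand side is at most $1$ for all $\xi\in[0,1]$. Let $\bw_0$ be $\xi\bv_\tau$ minus its mean, and choose $\varrho_0$ so small that $m$ is supported inside the ball $B$ on which $\xi=1$.
\end{proof}

\begin{theorem}\label{thm:fail}
There is an absolute constant $p^*<\infty$ with the following property. Let $d\ge3$, $p>p^*$, $a>p-1$ and $\alpha>0$. Then there are data with $\bu_0=0$, $I_p(\bw_0)<\infty$ and $\ff\in L^p(Q)^d$ for which $\bbT\notin L^p(Q)^{d\times d}$. The force can be taken of the form $t^{-b}\ff_0(x)$ with $\ff_0$ smooth.
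\end{theorem}

\begin{proof}
Take $s$, $\bw_0$ and $m$ from Lemma \ref{lem:cone} and put $p^*:=3/s$. If $d>3$, regard these functions as depending only on $\hat x=(x_1,x_2,x_3)$, and extend $\bw_0$ by zero components. Let $\bu_0=0$ and $\bv_0=\bw_0$. Since $a>p-1$, we have $I_p(\bw_0)<\infty$.

The field $\bphi:=\dv(m\bbE_0)$ is not constant on $\{\hat x\ne0\}$. So there is a smooth $\ff_0\in H$, vanishing near $\{\hat x=0\}$, with $\int_\Omega\ff_0\cdot\bphi\dx=-1$. Let
\begin{equation}\label{b}
\ff:=t^{-b}\ff_0,\qquad\frac1p-\omega<b<\frac1p,\qquad\omega:=\frac{s-3/p}{12p}>0 .
\end{equation}
Then $\ff\in L^p(Q)^d$. Suppose, for a contradiction, that $\bbT\in L^p(Q)^{d\times d}$. Below, $\iint$ denotes integration over $(0,t)\times\Omega$, with $t$ small.

We first show that $\bbT$ is nearly parallel to $\bbE_0$. As $a\ge1$, we have $|\bbT|(1-|\bbE|)\le\lambda^{1-a}\le1$. Hence
\[
0\le|\bbT|-\bbT:\bbE_0\le1+\bbT:(\bbE-\bbE_0).
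\]
By Theorem \ref{thm:ex}, $\dot\bw\in L^2(0,T;H)$, so $\|\bw(t)-\bw_0\|_2\le C\sqrt t$. Testing $\dot\bw=\dv\bbT+\bg$ with $\bw-\bw_0$ gives
\[
\iint\big(|\bbT|-\bbT:\bbE_0\big)\le t+\iint\bg\cdot(\bw-\bw_0)\le Ct .
\]
On the support of $m$ we have $\big|\bbT-|\bbT|\bbE_0\big|^2=2|\bbT|(|\bbT|-\bbT:\bbE_0)$. Since $\iint|\bbT|\le Ct^{1-1/p}$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{align}
\iint\big|\bbT-|\bbT|\bbE_0\big|\,\mathbf 1_{\operatorname{supp}m}\le Ct^{1-\frac1{2p}} .
\end{equation}

Let $m_\delta$ be $m$ times a standard cut-off function that vanishes for $|\hat x|\le\delta/2$ and equals $1$ for $|\hat x|\ge\delta$. Put $\bphi_\delta:=\dv(m_\delta\bbE_0)\in V_\infty$. By Lemma \ref{lem:cone},
\[
\|\bphi_\delta\|_1\le C,\qquad|\nabla\bphi_\delta|\le C\delta^{-3},\qquad\bbE_0:\nabla\bphi_\delta\ge-C\delta^{s-3}\mathbf 1_{\{|\hat x|\le\delta\}} .
\]
On the support of $m$ we have $|\bbE(t)|\le1=|\bbE_0|$. Therefore
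\[
0\le\int_\Omega m_\delta\,\bbE_0:(\bbE_0-\bbE(t))\dx=\int_\Omega(\bw(t)-\bw_0)\cdot\bphi_\delta\dx=\iint\big(\bg\cdot\bphi_\delta-\bbT:\nabla\bphi_\delta\big).
\]
Here $\bg-\ff=\alpha\dot\bu$ is bounded, and $\int_\Omega\ff_0\cdot\bphi_\delta\dx=-1$ for small $\delta$. Split $\bbT$ into $|\bbT|\bbE_0$ and the remainder. By \eqref{align} and H\"older's inequality,
\begin{align*}
t^{1-b}&\le Ct+C\delta^{s-3}\iint|\bbT|\,\mathbf 1_{\{|\hat x|\le\delta\}}+C\delta^{-3}t^{1-\frac1{2p}}\\
&\le Ct+Ct^{1-\frac1p}\big(\delta^{s-\frac3p}+\delta^{-3}t^{\frac1{2p}}\big).
\end{align*}
The choice $\delta=t^{1/(12p)}$ gives $t^{1-b}\le Ct^{1-\frac1p+\omega}$. As $t\to0$, this contradicts \eqref{b}.
\end{proof}

\begin{remark}
The restriction $p<p_d$ in our argument is caused by the symmetric gradient. If $\beps(\bw)$ is replaced by $\nabla\bw$, then $\bD=\bL$, and the proof of Lemma \ref{lem:alg}, with $\kappa=1$, works for every $p$.\quad$\diamond$
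\end{remark}

\section{Conclusion and open problems}\label{sec:conc}
For square-integrable forces we have characterised the initial data that admit a weak solution of \eqref{P}. Every solution with square-integrable acceleration has a stress that is integrable to a power greater than one, whatever the values of $a$ and $d$. In the periodic setting with $d\le8$, Theorems \ref{thm:int} and \ref{thm:opt} identify the best power as $2+\frac1d(2-a(d+1))_+$.

Several questions are not settled here. For $d\ge3$, the $L^p$ theory holds for all $a$ when $p<p_d$ and fails for large $a$ when $p>p^*$. We have not located the threshold, and we do not claim that it equals $p_d$. For $d\ge9$ we do not know whether $\ff\in L^2(Q)$ and $I(\bw_0)<\infty$ imply $\bbT\in L^2(Q)$ for all $a$. The best exponent for the Dirichlet problem is also undetermined. Finally, the data in Theorem \ref{thm:fail} are not smooth, so that theorem does not decide whether smooth data produce a bounded stress in three dimensions.

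\begin{thebibliography}{99}
\bibitem{BBMS} L. Beck, M. Bul\'{\i}\v{c}ek, J. M\'alek and E. S\"uli, \emph{On the existence of integrable solutions to nonlinear elliptic systems and variational problems with linear growth}, Arch. Ration. Mech. Anal. 225 (2017), 717--769.

\bibitem{Brezis} H. Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.

\bibitem{BHM} M. Bul\'{\i}\v{c}ek, D. Hru\v{s}ka and J. M\'alek, \emph{On evolutionary problems with a-priori bounded gradients}, arXiv:2102.13447.

\bibitem{BMS} M. Bul\'{\i}\v{c}ek, J. M\'alek and E. S\"uli, \emph{Analysis and approximation of a strain-limiting nonlinear elastic model}, Math. Mech. Solids 20 (2015), 92--118.

\bibitem{BPSS1} M. Bul\'{\i}\v{c}ek, V. Patel, Y. \c{S}eng\"ul and E. S\"uli, \emph{Existence of large-data global weak solutions to a model of a strain-limiting viscoelastic body}, Commun. Pure Appl. Anal. 20 (2021), 1931--1960. Numbering as in arXiv:2011.07490.

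\bibitem{BPSS2} M. Bul\'{\i}\v{c}ek, V. Patel, E. S\"uli and Y. \c{S}eng\"ul, \emph{Existence and uniqueness of global weak solutions to strain-limiting viscoelasticity with Dirichlet boundary data}, SIAM J. Math. Anal. 54 (2022), 6186--6222; arXiv:2011.11683.

\bibitem{CM} A. Cianchi and V. Maz'ya, \emph{Optimal second-order regularity for the $p$-Laplace system}, J. Math. Pures Appl. 132 (2019), 41--78.

\bibitem{DEP} L. De Pascale, L. C. Evans and A. Pratelli, \emph{Integral estimates for transport densities}, Bull. London Math. Soc. 36 (2004), 383--395.

\bibitem{ISSV} F. Iandoli, B. Sciunzi, G. Spadaro and D. Vuono, \emph{Sobolev regularity and Calder\'on--Zygmund estimates for the symmetric $p$-Laplace system}, arXiv:2612.30326.

\bibitem{Raj} K. R. Rajagopal, \emph{On implicit constitutive theories}, Appl. Math. 48 (2003), 279--319.

\bibitem{Serre1} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

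\bibitem{Serre2} D. Serre, \emph{Mixed determinants, compensated integrability and new a priori estimates in gas dynamics}, arXiv:2302.06234.
\end{thebibliography}

\end{document}
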